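\documentclass[reqno, a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Classification for the fractional Lane-Emden-Fowler equations]{A short proof of the classification of solutions\\ to the fractional Lane-Emden-Fowler equations\\ with slightly subcritical exponents}
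\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi and Kim on the asymptotic behavior of positive solutions to the slightly subcritical fractional Lane-Emden-Fowler equations.
One inequality, obtained from the sign of the kernel in a Pohozaev identity, excludes towers of bubbles, clusters of bubbles and a nonzero weak limit simultaneously.
The proof treats the spectral, restricted and classical Laplacians together and needs no bound on the energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\Omega \subset \mr^N$ be a smooth bounded domain, and let $s \in (0,1)$, $N > 2s$ and $p = \frac{N+2s}{N-2s}$.
The subject of this paper is the limit $\ep \searrow 0$ in the problem
\begin{equation}\label{eq-main}
\begin{cases}
(-\Delta)^s u = u^{p-\ep} &\text{in } \Omega,\\
u > 0 &\text{in } \Omega,\\
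u = 0 &\text{on } \Sigma.
\end{cases}
\end{equation}
The operator is either the spectral fractional Laplacian, with $\Sigma = \pa\Omega$, or the restricted one, with $\Sigma = \mr^N \setminus \Omega$.
We write $\mh$ for its energy space, $G$ for its Green's function and $H$ for the regular part of $G$.
These objects, the bubbles $w_{\lambda,\xi}$ and their projections $Pw_{\lambda,\xi}$ are defined in Section \ref{sec-pre}.

\medskip
Since $p$ is the critical exponent, solutions may concentrate as $\ep \to 0$.
Solutions with several peaks were built by Choi-Kim-Lee \cite{CKL} and D\'avila-L\'opez R\'ios-Sire \cite{DLS}.
Solutions of asymptotically minimal energy have one peak, which was analyzed in \cite{CKL} for the spectral operator and by De Marchis-Ianni-Salda\~na \cite{DIS} for the restricted one.
Choi and Kim \cite[Theorems 1.1 and 1.3]{CK} described all sequences of solutions that are bounded in $\mh$.
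Our purpose is to prove their two theorems in a simpler way.
The argument never uses the bound in $\mh$, so we omit it from the statements.

\begin{thm}\label{thm-1}
Let $s \in (0,1)$ and $N > 2s$, and let $u_n \in \mh$ solve \eqref{eq-main} with $\ep = \ep_n \searrow 0$.
Along a subsequence, one of the following alternatives occurs.

\noindent \textnormal{(1)} The sequence $u_n$ converges strongly in $\mh$ to a (positive) solution of \eqref{eq-main} with $\ep = 0$.

\noindent \textnormal{(2)} There are an integer $m \ge 1$, positive numbers $\lambda_n^i \to 0$ and points $x_n^i \to x_0^i \in \Omega$, $1 \le i \le m$, such that
\begin{equation}\label{eq-asym}
u_n - \sum_{i=1}^m Pw_{\lambda_n^i, x_n^i} \to 0 \quad \text{in } \mh.
\end{equation}
For some $C_0, d_0 > 0$ we have $\lambda_n^j/\lambda_n^i < C_0$ and $|x_n^i - x_n^j| > d_0$ for all $n$ and all $i \ne j$. The limits
\[b_i = \lim_{n \to \infty} \left(\frac{\lambda_n^i}{\lambda_n^1}\right)^{\frac{N-2s}{2}} \in (0,\infty) \quad \text{and} \quad b_0 = \lim_{n \to \infty} (\lambda_n^1)^{-(N-2s)} \ep_n \in [0,\infty)\]
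exist, and $(b_1, \cdots, b_m, x_0^1, \cdots, x_0^m)$ is a critical point of
\[\Phi_m(b_1, \cdots, b_m, x_1, \cdots, x_m) = c_1 \bigg(\sum_{i=1}^m b_i^2 H(x_i,x_i) - \sum_{i \ne k} b_i b_k G(x_i,x_k)\bigg) - c_2 b_0 \log(b_1 \cdots b_m),\]
where $c_1 = \int_{\mr^N} w_{1,0}^p$ and $c_2 = \frac{N-2s}{Nc_1} \int_{\mr^N} w_{1,0}^{p+1}$.
\end{thm}

\begin{rem}
It follows that the solutions of \eqref{eq-main} are uniformly bounded in $\mh$ for small $\ep$.
Automatic energy bounds of this kind are familiar from the Nirenberg problem \cite{Li1, JLX, JLX2}.
For the restricted operator in symmetric domains, see \cite{DIS}.
\end{rem}

The second theorem concerns the blow-up rates.

\begin{thm}\label{thm-2}
In alternative \textnormal{(2)}, the matrix $M$ with entries $M_{ii} = H(x_0^i,x_0^i)$ and $M_{ik} = -G(x_0^i,x_0^k)$ for $i \ne k$ is nonnegative definite.
If it is positive definite, then $\log_{\ep_n} \lambda_n^i \to \frac{1}{N-2s}$ for every $i$.
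\end{thm}

Both results have older counterparts for $-\Delta$. The case of one peak is due to Han \cite{H} and Rey \cite{R1}, and the general case reads as follows.

\begin{known}[Bahri-Li-Rey \cite{BLR} and Rey \cite{R2}]\label{thm-local}
For $s = 1$ and $N \ge 3$, the conclusions of Theorems \ref{thm-1} and \ref{thm-2} hold for sequences of solutions that are bounded in $H^1_0(\Omega)$.
\end{known}

Let us recall the existing methods.
The proof of Theorem \ref{thm-local} starts from Struwe's decomposition \cite{St} and requires sharp estimates of its remainder.
The proof in \cite{CK} starts from the same decomposition.
It obtains a pointwise bound by moving spheres around each peak, Moser iteration and the Harnack inequality, and then needs weighted $C^2$-estimates for the extended solutions.
Another route to the pointwise bound is the theory of isolated and isolated simple blow-up points of Schoen \cite{Sch} and Li \cite{Li1}.
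It was carried over to fractional equations by Jin-Li-Xiong \cite{JLX, JLX2}, and it is used in \cite{NPX, DIS}.

\medskip
Our proof has three steps.

\noindent \textbf{Step 1.} The usual uniform estimate near $\pa\Omega$.

\noindent \textbf{Step 2.} A pointwise bound near a maximum point.

\noindent \textbf{Step 3.} Selection of the peaks and passage to the limit in a Pohozaev identity.

The main simplification is in \textbf{Step 2}.
We consider the largest ball around a maximum point in which the solution stays below $4^N$ times the bubble.
The Pohozaev identity on this ball contains a double integral over pairs of points on opposite sides of the sphere, and the singular part of its kernel is positive.
This bounds the potential created by the mass of $u_n^{p-\ep_n}$ outside the ball, however that mass is distributed.
If the ball shrank to a point, the bound would keep the solution strictly below the barrier on the sphere, against the choice of the ball.
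So we do not need to know beforehand that the blow-up point is isolated, or where the other bubbles are.

\begin{rem}
(1) Besides the standard linear theory recalled in Section \ref{sec-pre}, the only result we quote is the Liouville theorem of Chen-Li-Ou \cite{CLO} and Li \cite{Li2}. No result of \cite{CK} is used.

\noindent (2) Several ingredients are borrowed.
\textbf{Step 1} is the argument of de Figueiredo-Lions-Nussbaum \cite{FLN} and Han \cite{H}, adapted to the spectral operator by Choi \cite{Ch}. We include a proof that covers both operators.
A Pohozaev identity for integral equations appears in \cite{JLX2}, as does the absorption of the near-diagonal part of a Riesz potential.
The use of a sign in the Pohozaev identity to separate bubbles, and the choice of a point by a weighted maximum, go back to Schoen.
Our largest ball is a variant of the radius of influence in Premoselli \cite{P}.
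What we add is the inequality of Lemma \ref{lem-key} and the way it is used at this radius in Proposition \ref{prop-peak}.
\end{rem}

Section \ref{sec-pre} collects the background. Steps 1 and 2 occupy Sections \ref{sec-bdry} and \ref{sec-point}.
Step 3 is carried out in Sections \ref{sec-app} and \ref{sec-proof}, and the latter also covers Theorem \ref{thm-local}.

\medskip
\noindent \textbf{Notations.}

\medskip \noindent - We put $a = \frac{N-2s}{2}$ and $q = p - \ep$, so that $N - a(q+1) = a\ep$. We always take $\ep$ so small that
\begin{equation}\label{eq-q}
2aq \ge N+s.
\end{equation}

\noindent - A solution $u$ is extended by zero outside $\Omega$, and we write $f = u^q$ and $\mu = \int_\Omega f$. For $u_n$ we write $q_n$, $f_n$ and $\mu_n$.

\medskip \noindent - $\Gamma(x) = \gamma |x|^{-2a}$ is the fundamental solution of $(-\Delta)^s$ in $\mr^N$.

\medskip \noindent - $B(x,r)$ is an open ball in $\mr^N$, $B_r = B(0,r)$, and $\nu$ is the outer unit normal.

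\medskip \noindent - The letters $c$ and $C$ denote positive constants independent of $n$.

\section{Preliminaries on Fractional Laplacians}\label{sec-pre}

\subsection{Energy Spaces and Extensions}\label{subsec-ext}
The spectral operator is the $s$-th power of the Dirichlet Laplacian of $\Omega$, and $\mh$ is its form domain.
The restricted operator is given by the form $\int_{\mr^N} |(-\Delta)^{s/2}u|^2$ on $\mh = \{u \in H^s(\mr^N): u = 0 \text{ outside } \Omega\}$.
In both cases $\mh \subset L^{p+1}(\Omega)$. By duality, the inverse $\mg$ of $(-\Delta)^s$ satisfies
\begin{equation}\label{eq-dual}
\|\mg g\|_\mh \le C \|g\|_{L^{2N/(N+2s)}(\Omega)}.
\end{equation}

The extension of \cite{CS, CT, ST} will be needed only in Section \ref{sec-bdry}.
Write $z = (x,t)$ for points of $\mr^N \times [0,\infty)$, and let $\me(U,V) = \kappa_s \int t^{1-2s} \nabla U \cdot \nabla V \, dz$ with the usual normalizing constant $\kappa_s > 0$.
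For a relatively open subset $\mo'$ of this half-space, let $X(\mo')$ be the completion of $C_c^\infty(\mo')$ with respect to $\me$.
The trace inequality says that $\|\Psi(\cdot,0)\|_{L^{p+1}}^2 \le C\me(\Psi,\Psi)$.
Set $\mo = \Omega \times [0,\infty)$ in the spectral case and $\mo = (\Omega \times \{0\}) \cup \{t > 0\}$ in the restricted case.
We use three facts.

\medskip \noindent (E1) If $g \ge 0$ is bounded, then $\mg g$ is the trace of a nonnegative $U \in X(\mo) \cap C(\mo)$ with $\me(U,\Psi) = \int_\Omega g\, \Psi(\cdot,0)$ for all $\Psi \in X(\mo)$.

\medskip \noindent (E2) For $\xi \in \mr^N \times \{0\}$ and $\rho > 0$, the Kelvin transform
\[U^\rho(z) = \left(\frac{\rho}{|z-\xi|}\right)^{2a} U(z^\rho), \qquad z^\rho = \xi + \frac{\rho^2 (z-\xi)}{|z-\xi|^2},\]
is an involutive isometry of $X(\mr^N \times [0,\infty))$ (see \cite{FW}).

\medskip \noindent (E3) Let $V \ge 0$ be continuous and of finite energy in $\mo'$, and let $\me(V,\Psi) = \int g\, \Psi(\cdot,0)$ for all $\Psi \in C_c^\infty(\mo')$, where $g > 0$ is bounded.
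Then $V > 0$ on $\mo' \cap \{t = 0\}$. This is the strong maximum principle (see \cite{CaS, JLX}).

\subsection{Green's Functions}
The kernel $G$ of $\mg$ is symmetric, and
\begin{equation}\label{eq-G}
0 < G(x,y) = \Gamma(x-y) - H(x,y) \le \Gamma(x-y), \qquad H \in C^1(\Omega \times \Omega).
\end{equation}
Moreover,
\begin{equation}\label{eq-H}
|\nabla_x^k H(x,y)| \le C_k \dist(x,\pa\Omega)^{-2a-k} \quad \text{for } x, y \in \Omega \text{ and } k \ge 0.
\end{equation}
Indeed, $H(x,\cdot)$ is the trace of the solution of the homogeneous extended problem in $\mo$ with Dirichlet data $\gamma|z - (x,0)|^{-2a}$, and one applies the maximum principle to its derivatives in the parameter $x$ (see \cite{CKL, DLS}).

A solution $u \in \mh$ of \eqref{eq-main} therefore satisfies
\begin{equation}\label{eq-int}
u = \mg f = \Gamma * f - \int_\Omega H(\cdot,y) f(y)\, dy \le \Gamma * f \quad \text{in } \Omega.
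\end{equation}
As $q < p$, the usual bootstrap for Riesz potentials gives $u \in L^\infty(\Omega) \cap C^1(\Omega)$. We use this only qualitatively.

\subsection{Bubbles}
Let
\[w_{\lambda,\xi}(x) = \alpha \left(\frac{\lambda}{\lambda^2 + |x-\xi|^2}\right)^a, \qquad w = w_{1,0}, \qquad Pw_{\lambda,\xi} = \mg(w_{\lambda,\xi}^p),\]
where $\alpha > 0$ is the constant for which $w = \Gamma * w^p$.
Multiplying this equation by $|x|^{2a}$ and using Fatou's lemma as $|x| \to \infty$, we get
\begin{equation}\label{eq-alpha}
\gamma c_1 \le \alpha.
\end{equation}

\begin{known}[Chen-Li-Ou \cite{CLO} and Li \cite{Li2}]\label{thm-Liou}
Let $0 < 2s < N$. Every positive locally bounded solution of $v = \Gamma * v^p$ in $\mr^N$ is one of the functions $w_{\lambda,\xi}$.
\end{known}

\subsection{Potentials of Small Mass}
The next lemma takes the place of the Moser iteration.

\begin{lem}\label{lem-small}
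If $0 \le g_n \le C$ and $\int_{\mr^N} g_n^{q_n} \to 0$, then $\Gamma * g_n^{q_n-1} \to 0$ uniformly in $\mr^N$.
\end{lem}
\begin{proof}
For every $\tau > 0$, H\"older's inequality gives
\[\Gamma * g_n^{q_n-1} \le C\tau^{2s} + \|\Gamma\|_{L^{q_n}(\mr^N \setminus B_\tau)} \left(\int_{\mr^N} g_n^{q_n}\right)^{1 - 1/q_n}.\]
By \eqref{eq-q}, the norm of $\Gamma$ is bounded in $n$. Let $n \to \infty$ and then $\tau \to 0$.
\end{proof}

\section{Uniform Estimate near the Boundary}\label{sec-bdry}
Fix $\delta > 0$ so small that the following holds.
Whenever a point of $\pa\Omega$ is taken as the origin and the inner normal there as $e_N$, the set $\Omega$ coincides in $B_{600\delta}$ with $\{y_N > \phi(y')\}$, where $\phi(0) = 0$ and $|\nabla\phi| \le 1/10$.
Put
\[K = \{x \in \Omega: \dist(x,\pa\Omega) \ge \delta\}.\]
By \eqref{eq-G}, we have $G \ge c$ on $K \times K$.

\begin{lem}\label{lem-bdry}
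There is $C = C(N,s,\Omega)$ such that every solution of \eqref{eq-main} satisfies
\[\mu \le C\int_K f, \qquad \mu \le C \qquad \text{and} \qquad u \le C \quad \text{in } \Omega \setminus K.\]
\end{lem}
\begin{proof}
On $K$ we have $u \ge c\int_K f$. Hence $\int_K f \ge c(\int_K f)^q$, and so $\int_K f \le C$. It is thus enough to prove
\begin{equation}\label{eq-bdry}
f(x) \le C\int_K f \quad \text{for } x \in \Omega \setminus K.
\end{equation}

Take the boundary point nearest to $x$ as the origin, so that $x = |x|e_N$ and $|x| < \delta$. Fix $\xi \in B(-3\delta e_N, \delta)$, which we identify with $(\xi,0)$.
If $y \in \Omega \cap B(\xi,8\delta)$, then $y_N > -\delta$, whence $y_N - \xi_N > \delta > |y-\xi|/8$.
Since $|\nabla\phi| \le 1/10$, it follows that $\xi + k(y-\xi) \in \Omega$ for $1 \le k \le 64$.
Consequently, for $0 < \rho \le 8\delta$, the inversion $z \mapsto z^\rho$ maps $\mo_\rho = \mo \cap \{|z-\xi| < \rho\}$ into $\mo$.
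Let $U$ be the extension of $u$, and $u^\rho$ the trace of $U^\rho$. For $\Psi \in X(\mo_\rho)$ with trace $\psi$, facts (E1) and (E2) give
\begin{equation}\label{eq-Kelvin}
\me(U^\rho - U, \Psi) = \int_{\Omega \cap B(\xi,\rho)} \bigg[\left(\frac{\rho}{|y-\xi|}\right)^{2a\ep} (u^\rho)^q - u^q\bigg] \psi\, dy.
\end{equation}

We claim that the open set $E_\rho = \{y \in \Omega \cap B(\xi,\rho): u(y) > u^\rho(y)\}$ is empty for all $\rho \le 8\delta$.
The function $\Psi = (U - U^\rho)_+ \one_{\mo_\rho}$ is admissible in \eqref{eq-Kelvin}, because $0 \le \Psi \le U$ and $U = U^\rho$ on the sphere. Hence
\[c\|\psi\|_{L^{p+1}}^2 \le \me(\Psi,\Psi) \le q\|u\|_{L^\infty}^{q-1} \int_{E_\rho} \psi^2 \le q\|u\|_{L^\infty}^{q-1} |E_\rho|^{\frac{2s}{N}} \|\psi\|_{L^{p+1}}^2.\]
So either $E_\rho = \emptyset$ and $U \le U^\rho$ in $\mo_\rho$, or $|E_\rho| \ge c(u) > 0$.
The set of those $\rho$ for which $E_\rho = \emptyset$ contains $(0,\delta]$ and is closed in $(0,8\delta]$.
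If $\rho$ belongs to it, the bracket in \eqref{eq-Kelvin} is positive, so $u < u^\rho$ in $\Omega \cap B(\xi,\rho)$ by (E3).
Then $|E_{\rho'}| \to 0$ as $\rho' \to \rho$ by dominated convergence. Thus the set is also open, and the claim follows.

The choice $\rho = \sqrt{2}\,|x-\xi| < 8\delta$ gives $u(x) \le 2^a u(2x-\xi)$.
As $\xi$ varies, $2x-\xi$ runs through the ball $B(2x + 3\delta e_N, \delta) \subset K$. Taking the $q$-th power and integrating in $\xi$, we obtain \eqref{eq-bdry}.
\end{proof}

\section{Pohozaev Identity and Pointwise Upper Bound}\label{sec-point}
The goal of this section is the following description of a solution near a peak.

\begin{prop}\label{prop-peak}
Let $u_n$ solve \eqref{eq-main} with $\ep = \ep_n \to 0$.
Assume that $K \ni x_n \to x_0$, that $u_n(x_n) \to \infty$, and that $u_n \le u_n(x_n)$ in $B(x_n,r_0)$ for a fixed $r_0 \in (0,\delta]$. Put
\[h_n = u_n(x_n)/\alpha \quad \text{and} \quad \lambda_n = h_n^{-(q_n-1)/(2s)}.\]
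Then there is $r_1 \in (0,r_0)$ such that, for large $n$,
\begin{equation}\label{eq-peak-1}
u_n \le Cw_{\lambda_n,x_n} \ \text{ in } B(x_n,r_1), \qquad \mu_n \le C\lambda_n^a, \qquad \ep_n \le C\lambda_n^{2a}.
\end{equation}
Moreover, for every ball $B = B(x_0,r)$ with $r < r_1$,
\begin{equation}\label{eq-peak-2}
\lambda_n^{-a} \int_B f_n \to c_1, \qquad \int_B u_n^{q_n+1} \to \int_{\mr^N} w^{p+1}, \qquad \big\|f_n\one_B - w_{\lambda_n,x_n}^p\big\|_{L^{2N/(N+2s)}(\mr^N)} \to 0.
\end{equation}
\end{prop}

We prepare two lemmas. For $\xi \in \mr^N$, let $Z_\xi = (x-\xi) \cdot \nabla_x + a$. Differentiation gives
\begin{equation}\label{eq-kernel}
Z_\xi \Gamma(x-y) = a\gamma\, \frac{|y-\xi|^2 - |x-\xi|^2}{|x-y|^{2a+2}}.
\end{equation}
This kernel is antisymmetric in $(x,y)$, and it is positive when $x$ is closer to $\xi$ than $y$ is.
The first property yields the Pohozaev identity, and the second turns it into an estimate.

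\begin{lem}\label{lem-poho}
For every solution $u$, every ball $B \Subset \Omega$ and every $\xi \in \mr^N$,
\begin{multline}\label{eq-poho}
\int_B \int_{\Omega \setminus B} Z_\xi G(x,y) f(x) f(y)\, dy\, dx - \int_B \int_B Z_\xi H(x,y) f(x) f(y)\, dy\, dx \\
= \frac{1}{q+1} \int_{\pa B} (x-\xi) \cdot \nu\, u^{q+1}\, dS - \frac{a\ep}{q+1} \int_B u^{q+1}.
\end{multline}
\end{lem}
\begin{proof}
By the divergence theorem, the right-hand side equals $\int_B f Z_\xi u$. We insert \eqref{eq-int} in this integral and must check that $\Gamma$ contributes nothing on $B \times B$.

Let $\Gamma_\tau(x) = \gamma(|x|^2 + \tau^2)^{-a}$. Since $f$ is bounded and is $C^1$ near $\overline{B}$, we have $\Gamma_\tau * f \to \Gamma * f$ in $C^1(\overline{B})$ as $\tau \to 0$. Also,
\[Z_\xi \Gamma_\tau(x-y) = a\gamma\, \frac{|y-\xi|^2 - |x-\xi|^2}{(|x-y|^2 + \tau^2)^{a+1}} + \frac{a\gamma\tau^2}{(|x-y|^2 + \tau^2)^{a+1}}.\]
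The second term is at most $a\Gamma(x-y)$ and tends to zero, so it disappears in the limit.
The integral of the first term against $f(x)f(y)$ over $B \times B$ is zero by antisymmetry.
On $B \times (\Omega \setminus B)$ the first term converges to \eqref{eq-kernel} and is dominated by $C|x-y|^{-2a-1}$, which is integrable there because $2a < N$.
\end{proof}

\begin{lem}\label{lem-key}
There are $\eta, C > 0$, depending only on $N$, $s$ and $\Omega$, with the following property.
Given a solution $u$ and a ball $B = B(\xi,r)$ with $\xi \in K$ and $r \le \delta/2$, put
\[A = \int_B f \quad \text{and} \quad T = \int_{\Omega \setminus B} \Gamma(y-\xi) f(y)\, dy.\]
If $\int_B |x-\xi| f(x)\, dx \le \eta r A$, then
\begin{equation}\label{eq-key}
AT + \ep \int_B u^{q+1} \le C\left(A^2 + r\int_{\pa B} u^{q+1}\, dS\right).
\end{equation}
\end{lem}
\begin{proof}
Let $x \in B$, $y \in \Omega \setminus B$ and $\theta = |x-\xi|/|y-\xi| \le |x-\xi|/r$. From \eqref{eq-kernel} and $|x-y| \le (1+\theta)|y-\xi|$ we get
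\[Z_\xi \Gamma(x-y) \ge a\, \frac{1-\theta}{(1+\theta)^{2a+1}}\, \Gamma(y-\xi) \ge (a - C\theta)\, \Gamma(y-\xi).\]
By \eqref{eq-H} and the boundedness of $\Omega$, we have $|Z_\xi H(x,y) - aH(\xi,y)| \le C|x-\xi| \le C\theta\, \Gamma(y-\xi)$. Therefore
\[Z_\xi G(x,y) \ge aG(\xi,y) - C\, \frac{|x-\xi|}{r}\, \Gamma(y-\xi).\]
Put $T' = \int_{\Omega \setminus B} G(\xi,y) f(y)\, dy$. The left-hand side of \eqref{eq-poho} is then at least $aAT' - C\eta AT - CA^2$.
By \eqref{eq-H}, Lemma \ref{lem-bdry} and the lower bound for $G$ on $K \times K$,
\[T \le T' + C\mu \le T' + C\int_K f \le C(T' + A).\]
So for small $\eta$ the left-hand side of \eqref{eq-poho} is at least $cAT - CA^2$, which proves \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-peak}]
Let $v_n(y) = h_n^{-1} u_n(x_n + \lambda_n y)$, so that $v_n \le v_n(0) = \alpha$ in $B_{r_0/\lambda_n}$.
By \eqref{eq-int}, \eqref{eq-H} and the bound $\mu_n \le C$,
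\begin{equation}\label{eq-v}
v_n \le \Gamma * v_n^{q_n} \ \text{ in } \mr^N, \qquad v_n = \Gamma * v_n^{q_n} + O(h_n^{-1}) \ \text{ on bounded sets}.
\end{equation}

\noindent \textsc{Step 1.} \emph{We show that $v_n \to w$ locally uniformly.}
Fix $R > 0$. The functions $\Gamma * (v_n^{q_n} \one_{B_R})$ are equicontinuous, because their densities are uniformly bounded for large $n$.
The remaining part of $\Gamma * v_n^{q_n}$ is at most $\alpha + o(1)$ at the origin.
It is therefore $C/R$-Lipschitz in $B_{R/2}$, since $|\nabla\Gamma(y-y')| \le C\Gamma(y')/R$ for $|y| \le R/2$ and $|y'| \ge R$.
Thus every subsequence of $v_n$ has a further subsequence with a locally uniform limit $v$, and $v - \Gamma * (v^p \one_{B_R})$ is nonnegative and $C/R$-Lipschitz in $B_{R/2}$.
Letting $R \to \infty$, we find $v = \Gamma * v^p + \ell$ for a constant $\ell \ge 0$.
If $\ell > 0$, then $v \ge \ell$ and the convolution diverges. So $\ell = 0$.
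As $v(0) = \max v = \alpha$, the function $v$ is positive, and Theorem \ref{thm-Liou} gives $v = w$.

\medskip \noindent \textsc{Step 2.} \emph{We estimate the exterior potential.}
Define
\[R_n = \max\left\{R \le \frac{r_0}{2\lambda_n}: v_n \le 4^N w \text{ in } \overline{B_R}\right\} \quad \text{and} \quad T_n = \int_{\mr^N \setminus B_{R_n}} \Gamma\, v_n^{q_n}.\]
By Step 1, $R_n \to \infty$. By \eqref{eq-q},
\begin{equation}\label{eq-dom}
v_n^{q_n}(y) \le C(1+|y|)^{-N-s} \quad \text{for } |y| \le R_n.
\end{equation}
Dominated convergence now gives
\[\int_{B_{R_n}} v_n^{q_n} \to c_1, \qquad \int_{B_{R_n}} v_n^{q_n+1} \to \int_{\mr^N} w^{p+1}, \qquad \int_{B_{R_n}} \frac{|y|}{R_n}\, v_n^{q_n} \to 0.\]
Hence Lemma \ref{lem-key} applies to $B(x_n,\lambda_n R_n)$ for large $n$, with $A = (c_1 + o(1))\, h_n \lambda_n^{2a}$ and $T = h_n T_n$.
Dividing \eqref{eq-key} by $h_n^2 \lambda_n^{2a}$, we obtain
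\begin{equation}\label{eq-T}
T_n + \ep_n \le C\bigg(\lambda_n^{2a} + R_n \int_{\pa B_{R_n}} v_n^{q_n+1}\, dS\bigg) \le C\left(\lambda_n^{2a} + R_n^{-2a-s}\right).
\end{equation}

\noindent \textsc{Step 3.} \emph{We show that $\liminf \lambda_n R_n > 0$.}
Suppose that $\lambda_n R_n \to 0$ along a subsequence. Then $R_n^{2a} T_n \to 0$ by \eqref{eq-T}.
By the maximality of $R_n$, there is $y_n$ with $|y_n| = R_n$ and $v_n(y_n) = 4^N w(y_n)$.
In the ball $D_n = B(y_n, R_n/2)$ we have $v_n \le \alpha$, and
\[\int_{D_n} v_n^{q_n} \le \int_{B_{R_n} \setminus B_{R_n/2}} v_n^{q_n} + CR_n^{2a} T_n \to 0.\]
By Lemma \ref{lem-small}, $\Gamma * (v_n^{q_n-1} \one_{D_n}) \to 0$ uniformly.

Let $y_n^*$ maximize $\dist(y,\pa D_n)^{2a}\, v_n(y)$ over $D_n$, and put $d_n = \dist(y_n^*,\pa D_n) \in (0,R_n/2]$.
In $B(y_n^*, d_n/2)$ we have $v_n \le 2^{2a} v_n(y_n^*)$.
Outside this ball we have
\[|y - y_n^*| \ge \frac{d_n}{2} \quad \text{and} \quad |y| \le |y - y_n^*| + \frac{3R_n}{2} \le \frac{4R_n}{d_n}\, |y - y_n^*|.\]
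We split the integral $\Gamma * v_n^{q_n}(y_n^*)$ over this ball, the rest of $B_{R_n}$ and the rest of $\mr^N$. By \eqref{eq-v},
\[v_n(y_n^*) \le o(1)\, v_n(y_n^*) + \left(\frac{2}{d_n}\right)^{2a} (\gamma c_1 + o(1)) + \left(\frac{4R_n}{d_n}\right)^{2a} T_n.\]
Absorbing the first term and using \eqref{eq-alpha}, we arrive at
\[(R_n/2)^{2a}\, 4^N w(y_n) = (R_n/2)^{2a}\, v_n(y_n) \le d_n^{2a}\, v_n(y_n^*) \le 2^{2a} \alpha + o(1).\]
Since $R_n^{2a} w(y_n) \to \alpha$, this says that $4^N \le 4^{2a}$, which is false.

\medskip \noindent \textsc{Step 4.} \emph{Conclusion.}
We now have $\lambda_n R_n \ge r_1$ for some $r_1 > 0$, so \eqref{eq-T} becomes $T_n + \ep_n \le C\lambda_n^{2a}$. In particular,
\[h_n \lambda_n^a = \lambda_n^{-a\ep_n/(q_n-1)} \to 1.\]
The bound $v_n \le 4^N w$ in $B_{R_n}$ gives the first estimate in \eqref{eq-peak-1}.
The second follows from $\mu_n \le A + CT \le Ch_n \lambda_n^{2a}$.
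After the change of variables $x = x_n + \lambda_n y$, the three limits in \eqref{eq-peak-2} follow from Step 1, \eqref{eq-dom} and dominated convergence.
\end{proof}

\section{Application of the Pointwise Upper Bound}\label{sec-app}
We now pick the peaks one after another, starting with the highest.

\begin{lem}\label{lem-select}
Let $u_n$ solve \eqref{eq-main} with $\ep = \ep_n \to 0$, and assume that $\|u_n\|_{L^\infty} \to \infty$.
Along a subsequence, there are $m \ge 1$ sequences $x_n^i \to x_0^i$ as in Proposition \ref{prop-peak}, with scales $\lambda_n^i$ and radii $r_1^i$, and a number $0 < r \le \min_i r_1^i/4$ such that the balls $B(x_0^i,3r)$ are disjoint,
\begin{equation}\label{eq-select}
\lambda_n^1 \le \lambda_n^i \le C\lambda_n^1, \qquad \text{and} \qquad u_n \le C(\lambda_n^1)^a \ \text{ in } D = \Omega \setminus \bigcup_{i=1}^m B(x_0^i,r).
\end{equation}
\end{lem}
\begin{proof}
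We pass to subsequences without comment. By Lemma \ref{lem-bdry}, $u_n$ attains its maximum at a point $x_n^1 \in K$.
Proposition \ref{prop-peak} gives a constant $C_1$ such that $\mu_n \le C_1 (\lambda_n^1)^a$.

Suppose that $m$ sequences with distinct limits have been chosen. Take $r \le \min_i r_1^i/4$ so small that the balls $B(x_0^i,3r)$ are disjoint, and define $D$ as above.
Since $x_n^1$ is a global maximum point, $\lambda_n^1 \le \lambda_n^i$. By \eqref{eq-peak-2},
\[(c_1 + o(1)) \sum_{i=1}^m (\lambda_n^i)^a \le \mu_n \le C_1 (\lambda_n^1)^a.\]
Thus $m \le C_1/c_1$ and $\lambda_n^i \le C\lambda_n^1$. By \eqref{eq-peak-1},
\begin{equation}\label{eq-annuli}
u_n \le C(\lambda_n^1)^a \quad \text{in } B(x_0^i,3r) \setminus B(x_0^i,r) \text{ for each } i.
\end{equation}
Let $S_n = \sup_D u_n$. If $S_n \to \infty$, then Lemma \ref{lem-bdry} and \eqref{eq-annuli} show that $S_n$ is attained at a point $x_n^{m+1} \in K$ outside all the balls $B(x_0^i,3r)$.
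Then $B(x_n^{m+1},r) \subset D$, so Proposition \ref{prop-peak} applies to this new sequence, and we repeat the construction.
As $m \le C_1/c_1$, we reach a stage at which $S_n$ is bounded.

At that stage Lemma \ref{lem-small} applies to $u_n \one_D$, because $\mu_n \to 0$. For $x \in \Omega$ outside all the balls $B(x_0^i,3r)$, inequality \eqref{eq-int} gives
\[u_n(x) \le C\mu_n + S_n\, \Gamma * (u_n^{q_n-1} \one_D)(x) \le C(\lambda_n^1)^a + o(1) S_n.\]
Together with \eqref{eq-annuli}, this yields $S_n \le C(\lambda_n^1)^a$.
\end{proof}

\section{Proof of Main Theorems}\label{sec-proof}

\subsection{The Spectral and Restricted Fractional Laplacians}

\begin{proof}[Proof of Theorem \ref{thm-1}]
After passing to a subsequence, we are in one of two cases.

\medskip \noindent \textbf{Case 1 ($\|u_n\|_{L^\infty}$ is bounded).}
By \eqref{eq-int} and \eqref{eq-H}, the functions $u_n$ are locally equicontinuous, so a subsequence converges pointwise and boundedly to some $v \ge 0$.
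By \eqref{eq-dual}, $u_n = \mg f_n \to \mg(v^p)$ in $\mh$, and hence $v = \mg(v^p)$.
Inequality \eqref{eq-int} also gives $1 \le \|\Gamma * u_n^{q_n-1}\|_{L^\infty}$, so Lemma \ref{lem-small} excludes $v \equiv 0$.
Thus $v > 0$, and alternative (1) holds.

\medskip \noindent \textbf{Case 2 ($\|u_n\|_{L^\infty} \to \infty$).}
Lemma \ref{lem-select} provides points with distinct interior limits and comparable scales.
Since $\ep_n \le C(\lambda_n^1)^{2a}$, we may assume that $b_0 \in [0,\infty)$ and $b_i \in (0,\infty)$ exist.
By \eqref{eq-peak-2} and \eqref{eq-select}, $f_n - \sum_i w_{\lambda_n^i,x_n^i}^p \to 0$ in $L^{2N/(N+2s)}(\Omega)$. So \eqref{eq-asym} follows from \eqref{eq-dual}.

It remains to show that we have a critical point of $\Phi_m$. Put $g_n = (\lambda_n^1)^{-a} f_n$.
By \eqref{eq-select}, $g_n \to 0$ uniformly in $D$. By \eqref{eq-peak-2}, which holds for arbitrarily small balls, $g_n\, dx \rightharpoonup c_1 \sum_k b_k \delta_{x_0^k}$ as measures.
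Fix $i$ and an arbitrary $\xi \in \mr^N$. We write \eqref{eq-poho} for $B = B(x_0^i,2r)$, divide by $(\lambda_n^1)^{2a}$ and let $n \to \infty$.

The boundary term is $O((\lambda_n^1)^{a(q_n-1)}) = o(1)$.
The kernel $Z_\xi H$ is bounded on $B \times B$. The kernel $Z_\xi G$ is integrable on $B \times (\Omega \setminus B)$ and bounded on the part of this set outside $D \times D$.
Hence the pairs $(x,y)$ with $x \in D$ or $y \in D$ contribute $o(1)$. On the remaining pairs both kernels are uniformly continuous.
With
\[F_i(x) = b_i H(x,x_0^i) - \sum_{k \ne i} b_k G(x,x_0^k),\]
the limit is therefore
\[c_1^2 b_i \left[(x_0^i - \xi) \cdot \nabla F_i(x_0^i) + aF_i(x_0^i)\right] = \frac{ab_0}{p+1} \int_{\mr^N} w^{p+1} = \frac{a c_1 c_2 b_0}{2}.\]
Since $\xi$ is arbitrary, we conclude that
\begin{equation}\label{eq-crit}
\nabla F_i(x_0^i) = 0 \quad \text{and} \quad 2c_1 b_i F_i(x_0^i) = c_2 b_0.
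\end{equation}
By the symmetry of $G$ and $H$, at the point $(b_1, \cdots, b_m, x_0^1, \cdots, x_0^m)$ we have
\[\nabla_{x_i} \Phi_m = 2c_1 b_i \nabla F_i(x_0^i) \quad \text{and} \quad \pa_{b_i} \Phi_m = 2c_1 F_i(x_0^i) - \frac{c_2 b_0}{b_i}.\]
Both vanish by \eqref{eq-crit}, so alternative (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $\mathbf{b} = (b_1, \cdots, b_m)$. By \eqref{eq-crit}, $(M\mathbf{b})_i = c_2 b_0/(2c_1 b_i) \ge 0$.
For $\zeta \in \mr^m$, expanding the squares verifies the standard ground state identity
\[\zeta \cdot M\zeta = \sum_{i=1}^m \frac{(M\mathbf{b})_i}{b_i}\, \zeta_i^2 + \sum_{i<k} b_i b_k G(x_0^i,x_0^k) \left(\frac{\zeta_i}{b_i} - \frac{\zeta_k}{b_k}\right)^2,\]
whose right-hand side is nonnegative. If $M$ is positive definite, then $M\mathbf{b} \ne 0$, and so $b_0 > 0$.
In that case $\ep_n/(\lambda_n^i)^{N-2s}$ has a finite positive limit, which gives the stated rate.
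\end{proof}

\subsection{The Classical Laplacian}
Let $s = 1$ and $N \ge 3$. In Subsection \ref{subsec-ext} and Section \ref{sec-bdry}, take $\mo = \Omega$, $U = u$ and $\me(U,V) = \int \nabla U \cdot \nabla V\, dx$.
The trace inequality is replaced by the Sobolev inequality, and (E2) and (E3) by the classical Kelvin invariance and strong maximum principle.
No other part of the proof uses $s < 1$. This proves Theorem \ref{thm-local} in all dimensions $N \ge 3$, again without the energy bound.

\end{document}
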